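\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
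\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\St}{\mathcal St}
\newcommand{\la}{\mathit{la}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\BZ}{\mathbb D_{\mathrm{BZ}}}
\newcommand{\GS}{\mathbb D_{\mathrm{GS}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\cInd}{\mathrm{c\text{-}Ind}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[Bernstein--Zelevinsky duality on period domains]{Bernstein--Zelevinsky duality for equivariant coherent sheaves on $p$-adic period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Bernstein--Zelevinsky dual of the compactly supported cohomology of an equivariant coherent complex, for any continuous action of a $p$-adic Lie group on a partially proper rigid space. Li, Su and Wu treated vector bundles on Drinfeld spaces, by an argument which needs a proper and cocompact action. On every $p$-adic period domain we obtain Grothendieck--Serre duality twisted by an explicit Steinberg sheaf, and the twist disappears exactly when all semistable points are stable. For reductive groups we give a necessary and sufficient topological condition for the quotient stack to be prim. For their proper actions on smooth spaces with connected quotient, the untwisted duality is equivalent to cocompactness. Among basic local Shimura varieties it therefore holds only for those of Drinfeld type.
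\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a finite extension of $\Q_p$, and let a $p$-adic Lie group $G$ act continuously on a partially proper rigid space $X$ over $E$. An equivariant coherent complex $\cF$ on $X$ gives a complex $R\Gamma_c(X,\cF)$ of solid locally analytic representations \cite{RJRC}. Sheaves have a Grothendieck--Serre dual, and representations have a Bernstein--Zelevinsky dual \cite{StW}:
\[
\GS(\cF)=R\uHom(\cF,\omega_X),\qquad \BZ(V)=R\uHom_{\cD^{\la}(G,E)}(V,\mathcal C_c^{\la}(G,E)).
\]
Here $\omega_X$ is the dualizing complex. Adapting an $\ell$-adic argument of Fargues \cite{Far}, Li, Su and Wu proved that
\begin{equation}\label{eq:untwisted}
\BZ(R\Gamma_c(X,\cF))\simeq R\Gamma_c(X,\GS(\cF))
\end{equation}
for vector bundles on Drinfeld spaces \cite[Thm.~1.1]{LSW}. Their general statement \cite[Thm.~3.16]{LSW} concerns vector bundles on a smooth $X$ covered by the translates of one affinoid, which is stable under a compact open subgroup $K$ and meets its translate by $g$ for only finitely many $g\in G/K$. Such an action is proper and cocompact.

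The two natural generalizations of the Drinfeld spaces each fail one of these conditions. The period domains of Rapoport--Zink \cite{RZ,DOR} are cocompact, by a recent theorem of Shram \cite{Shr} (see also \cite{Mie26}), but the action is not proper if there are strictly semistable points. On basic local Shimura varieties the action is proper, but it is rarely cocompact. In this paper we remove both conditions, as well as smoothness and local freeness.

We begin with period domains. Let $\bG$ be a connected reductive group over $\Q_p$, let $G=\bG(\Q_p)$, and let $Y$ be a projective $E$-scheme with an action of $\bG_E$ and an ample linearized line bundle $\cL$. Let $X\subset Y^{\an}$ be the \emph{semistable locus}, where the Hilbert--Mumford weight $\mu^{\cL}(x,\lambda)$ is nonnegative for all cocharacters $\lambda$ defined over $\Q_p$. Every period domain, basic or not, has this form with $\bG=J_b$. Let $\partial\cB$ be the visual boundary of the extended Bruhat--Tits building of $G$. It is a compact space whose points are the directions $[\lambda]$ of nonzero real cocharacters of split tori. Writing $|X|$ for the Berkovich space, we put
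\begin{equation}\label{eq:St}
\cT=\{(x,[\lambda])\in |X|\times\partial\cB:\ \mu^{\cL}(x,\lambda)=0\},\qquad \St_X=\fib\bigl(\Q_{|X|}\to Rt_*\Q_{\cT}\bigr),
\end{equation}
where $t:\cT\to|X|$ is the projection. We call $\St_X$ the \emph{Steinberg sheaf}.

\begin{theorem}[Theorem~\ref{thm:period}]\label{intro:period}
Let $X$ be a semistable locus, for instance any $p$-adic period domain. For every equivariant coherent complex $\cF$ on $X$,
\[
\BZ(R\Gamma_c(X,\cF))\simeq R\Gamma_c(X,\GS(\cF)\otimes\St_X).
\]
The map $\St_X\to\Q$ induces an isomorphism \eqref{eq:untwisted} for all $\cF$ if and only if every point of $X$ is stable.
\end{theorem}

For the Drinfeld space $\cT$ is empty, and we recover \cite[Thm.~1.1]{LSW}. When $X$ is a point, $\St_X$ is the Steinberg representation, placed in degree equal to the split rank \cite{BS}. For a period domain of $\mathrm{GL}_n$, the stalk at a semisimple filtered isocrystal is a shift of the Steinberg representation of its automorphism group, and all other stalks vanish. The twist cannot be dropped: Example~\ref{ex:Hilbert} is a period domain of dimension two for which the two sides of \eqref{eq:untwisted} live in different degrees.

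We also show that $R\Gamma_c(X,\cF)$ is prim in the sense of \cite{HM}. In particular it is its own bidual, and its extension groups into admissible representations are finite-dimensional (Corollary~\ref{cor:Ext}).

Theorem~\ref{intro:period} comes from a formula which makes no assumption on the action. In \S\ref{ss:gauge} we attach to the topological $G$-space $|X|$ an inverse system $\cQ(c)$, $c>0$, of explicit bounded complexes of equivariant sheaves of $\Q$-vector spaces.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
For every $p$-adic Lie group $G$, every partially proper $X$ with a continuous action of $G$, and every equivariant coherent complex $\cF$,
\[
\BZ(R\Gamma_c(X,\cF))\simeq R\varprojlim_{c\to\infty}R\Gamma_c(X,\GS(\cF)\otimes\cQ(c)).
\]
\end{theorem}

The system can be replaced by a single twisting object when the stack $[X/G^{\la}]$ is prim. Theorem~\ref{thm:prim} determines when this happens. For proper actions the formula simplifies, and it has a converse.

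\begin{theorem}[Theorem~\ref{thm:proper}, Corollary~\ref{cor:Shimura}]
Suppose that $G$ acts properly on $|X|$.
\begin{enumerate}
\item One has $\BZ(R\Gamma_c(X,\cF))\simeq R\varprojlim_ZR\Gamma_c(X,\GS(\cF)\otimes\Q_Z)$, where $Z$ runs through the closed $G$-stable cocompact subsets of $|X|$.
\item If $G$ is reductive, $X$ is smooth and $|X|/G$ is connected, then the two sides of \eqref{eq:untwisted} are isomorphic for all $\cF$ if and only if $|X|/G$ is compact.
\item For a local Shimura variety attached to a basic datum $(\bH,b,\mu)$, with $G=J_b(\Q_p)$, they are isomorphic for all $\cF$ if and only if the Kottwitz set $B(\bH,\mu)$ has one element.
\end{enumerate}
\end{theorem}

By \cite[\S6.11]{Kot}, the last condition means that each simple factor of the adjoint datum with nontrivial $\mu$ is a Drinfeld datum.

We now describe the proofs. In \cite{Far,LSW} two \v Cech complexes of one covering are exchanged by duality. Without properness their terms involve infinitely many orbits, and the argument stops. We use instead a family of complexes $\cP(c)$, each made of finitely many orbits of open sets, whose colimit is the constant sheaf. The dual of a single $\cP(c)$ is hard to describe, but the colimit of the duals as $c'$ decreases to $c$ is a complex $\cQ(c)$ made of compact sets. For a semistable locus we index these sets by cells of the building, using a convex function of Kempf--Ness type. Convexity makes every $\cP(c)$ a resolution, and the boundary at infinity of the sublevel sets is $\cT$.

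\begin{remark}
Several ideas have earlier sources. Convex subsets of the building attached to semistable points were studied by Voskuil \cite{Vos}, and Lemma~\ref{lem:h} is a version on the building of the norm estimates in \cite[\S1]{Shr}. The passage to the boundary is that of Borel--Serre \cite{BS}. Theorem~\ref{thm:prim} is modelled on Brown's finiteness criterion for groups \cite{Bro}. A modified support condition already occurs in Mieda's $\ell$-adic duality for Rapoport--Zink towers \cite{Mie14}; see also \cite{Ham}. Primness for Drinfeld spaces is due to Rodr\'iguez Camargo and to Li--Su--Wu, see \cite[Rem.~1.6]{LSW}.
\end{remark}

\noindent\textbf{Convention and Notation.} Lie groups are second countable. Partially proper spaces are separated and countable at infinity, so that $|X|$ is locally compact, Hausdorff and $\sigma$-compact. We identify an open subset of $|X|$ with its preimage in $X$. An action is continuous if each affinoid open is stable under an open subgroup which acts continuously on its functions. We put $*=\mathrm{Spa}(E,\cO_E)$ and use the six functors on Tate stacks of \cite{RC}, as set up in \cite[\S2.2]{LSW}. From now on all functors are derived, and $\Hom$ denotes morphisms in the homotopy category. Homology of simplicial sets has rational coefficients, and acyclic sets are nonempty.

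\medskip
\noindent\textbf{Overview.} \S\ref{s:stacks} contains the preliminaries on quotient stacks. In \S\ref{s:duality} we prove the general duality and finiteness theorems and treat proper actions. Period domains are the subject of \S\ref{s:period}.

\section{Analytic geometry of quotient stacks}\label{s:stacks}

This section recalls the formalism of kernels and proves three lemmas about it. We fix a continuous action of $G$ on a partially proper $X$, and write
\[
\fX=[X/G^{\la}]\xrightarrow{\ f\ }BG=[*/G^{\la}]\xrightarrow{\ s\ }*,\qquad q=s\circ f.
\]

\subsection{Six functors and kernels}\label{ss:kernels}
By \cite[\S3.2]{LSW}, $D(BG)$ is the derived category of solid locally analytic representations, $X\to\fX$ satisfies universal descent, and $f_!\cF=R\Gamma_c(X,\cF)$. For an open subgroup $K\subset G$, the map $b:[X/K^{\la}]\to\fX$ pulls back to $G/K\times X\to X$. Hence $b_!$ is left adjoint to $b^*$, and $b_!=b_*$ if the index is finite.

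Say that a map is \emph{of class $\mathsf P$} if, locally on the target, it is a map of affinoids whose source has the induced analytic structure \cite[Def.~2.10]{LSW}. For such a map $g$ one has $g_!=g_*$ by construction, compatibly with composition and base change (see \cite{CLL} for the coherences). If the diagonal of a $!$-able map $g$ is of class $\mathsf P$, the unit $\cO\to\Delta_{g*}\cO=\Delta_{g!}\cO$ induces $g^*g_!\to\mathrm{id}$, and hence a map $g_!\to g_*$. We call it \emph{forgetting supports}; it is compatible with composition. This applies to $[X/K^{\la}]\to*$ for $K$ compact, because $X$ is separated and $K^{\la}\to*$ is of class $\mathsf P$.

Let $S$ be one of $*$, $BG$, $\fX$. We write $g_S$ for the product of a map $g$ with $S$, and we omit pullbacks along projections such as $\fX\times S\to\fX$. Let $P,Q\in D(\fX)$ and $B\in D(\fX\times S)$. By composition of kernels and adjunction, a pairing $P\boxtimes Q\to\Delta_!\cO$ on $\fX\times\fX$ induces a map $q_{S!}(Q\otimes B)\to q_{S*}\uHom(P,B)$. The object
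\[
\Psi(P)=q_{\fX*}\uHom(P,\Delta_!\cO)\in D(\fX)
\]
carries the universal pairing with $P$. So there is a map, natural in $P$ and $B$,
\begin{equation}\label{eq:theta}
\theta_{P,B}:q_{S!}(\Psi(P)\otimes B)\longrightarrow q_{S*}\uHom(P,B).
\end{equation}
The object $P$ is \emph{prim} if and only if $\theta_{P,P}$, with $S=*$, is invertible. In that case every $\theta_{P,B}$ is invertible, $\Psi(P)$ is prim, and $\Psi(\Psi(P))\simeq P$ \cite[Lem.~4.4.4, 4.4.6]{HM}. The stack $\fX$ is called prim if $\cO$ is prim. The same definitions apply to $BG$, where $\Psi(V)=\BZ(V)^{R\la}$. We use the following facts from \cite[Lem.~4.9, Thm.~4.10]{LSW}: the category $D(BG)$ is compactly generated, its prim objects are compact, and $\BZ(V)$ is locally analytic when $V$ is compact.

An \emph{equivariant coherent complex} is an object $\cF\in D(\fX)$ whose pullback to each affinoid open of $X$ is a bounded complex of finite modules. We put $\omega_X=f^!E$ and $\GS(\cF)=\uHom(\cF,\omega_X)$.

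\begin{lemma}\label{lem:suave}
An equivariant coherent complex $\cF$ is $f$-suave. In particular, for $P\in D(\fX)$ and $M\in D(BG\times S)$,
\begin{equation}\label{eq:suave}
s_{S*}\uHom(f_!(P\otimes\cF),M)\simeq q_{S*}\uHom(P,\GS(\cF)\otimes f_S^*M).
\end{equation}
\end{lemma}
\begin{proof}
Suaveness can be checked after pullback along $*\to BG$ and on an open cover of the source \cite[\S\S4.4--4.5]{HM}. So we may replace $\fX\to BG$ by $A\to*$ with $A$ affinoid. By \cite[Lem.~4.4.5]{HM} it suffices to show that
\[
\GS(\cF)\boxtimes M'\to\uHom(p_1^*\cF,p_2^!M')
\]
is invertible on $A\times A$ for $M'\in D(A)$. Choose a closed immersion $i$ of $A$ into a polydisc. It is of class $\mathsf P$, and $(i\times1)_*$ is conservative. By adjunction and the projection formula, $(i\times1)_*$ takes our map to the corresponding map for $i_*\cF$. The Tate algebra is regular, so $i_*\cF$ is perfect. The polydisc is cohomologically smooth \cite[Thm.~3.6.15]{RC}, so $i_*\cF$ is suave and that map is invertible.

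Suaveness gives $\uHom(\cF,f_S^!M)\simeq\GS(\cF)\otimes f_S^*M$, and \eqref{eq:suave} follows by adjunction.
\end{proof}

\subsection{Sheaves on the Berkovich space}
For a locally compact $G$-space $T$, let $D_G^+(T)=\lim_{[n]\in\Delta}D^+(G^n\times T,\Q)$. Its heart consists of the equivariant sheaves, isomorphisms are detected on stalks, and $!$-pushforwards exist by proper base change.

The open subsets of $G^n\times|X|$ define open subspaces of $(G^{\la})^n\times X$. This is compatible with the simplicial maps, as one checks on the basis of open sets stable under some compact open subgroup. The universal property of sheaves on a locale \cite{Aok} and passage to the limit give an exact symmetric monoidal functor
\[
D_G^+(|X|)\to D(\fX),\qquad\cA\mapsto\cA\otimes\cO.
\]
It commutes with direct sums of sheaves, and with restriction to and compact induction from open subgroups. We usually write $\cA$ for its image. For a stable open subset $j:U\to|X|$ with complement $Z$, the image of $\Q_U$ is $\cO_U:=j_!\cO$, and the image of $\Q_Z$ is the complementary idempotent algebra $\cO_Z$. The pullback of $\cA\otimes\cO$ to the completed residue field of $x\in|X|$ is $\cA_x\otimes_\Q\cH(x)$.

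Suppose that $Z'\subset U\subset Z''$, with $U$ open and $Z',Z''$ closed. The restriction map from $Z''$ to $Z'$ factors as
\[
\cO_{Z''}\otimes B\to j_*j^*B=\uHom(\cO_U,B)\to\cO_{Z'}\otimes B.
\]
Let $U$ run through a cofiltered family of open sets, interleaved with closed sets, with intersection $Z$. Since $\Q_Z$ is the colimit of the constant sheaves on these closed sets, we get
\begin{equation}\label{eq:germ}
\colim_U\uHom(\cO_U,B)\xrightarrow{\sim}\cO_Z\otimes B
\end{equation}
(compare \cite[Lem.~2.9]{LSW}). This holds on any stack over $[X/K^{\la}]$, if $K$ stabilizes the sets involved.

\begin{lemma}\label{lem:discrete}
Let $\cA,\cA'$ be equivariant sheaves on $|X|$ whose underlying sheaves are direct sums of sheaves $\Q_Z$ with $Z$ closed. Then $\Hom_{D(\fX)}(\cA,\cA'[i])=0$ for $i<0$.
\end{lemma}
\begin{proof}
By descent it suffices to prove this on each $(G^{\la})^n\times X$. There $\cA$ is built by colimits from objects $j_!\cO$, where $j$ is the inclusion of an affinoid $W=C^{\la}\times A$ with $C\subset G^n$ compact open and $A\subset X$ affinoid. So we need $R\Gamma(W,\cA')$ to lie in degrees $\ge0$. The functor $R\Gamma(W,-)$ preserves colimits, and by \eqref{eq:germ} the complex $R\Gamma(W,\cO_Z)$ is a filtered colimit of complexes $R\Gamma(C^{\la}\times(A\cap U),\cO)$. Each of these is a limit of rings $\mathcal C^{\la}(C,E)\otimes\cO(A')$ with $A'$ affinoid, and these rings lie in degree $0$.
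\end{proof}

\begin{lemma}\label{lem:support}
Let $K\subset G$ be compact open, let $\pi:[X/K^{\la}]\to*$ be the projection, and let $Z\subset|X|$ be compact and $K$-stable. If $B\in D([X/K^{\la}]\times S)$ vanishes outside $Z$, then $\pi_{S!}B\to\pi_{S*}B$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $K'\subset K$ be open, with finite covering $d:[X/K'^{\la}]\to[X/K^{\la}]$. Then $B$ is a summand of $d_!d^*B=d_*d^*B$, so we may shrink $K$. As $X$ is partially proper, each point of $|X|$ has an affinoid neighbourhood. After shrinking $K$, the set $Z$ is therefore a finite union of $K$-stable compact sets, each in the interior of a $K$-stable affinoid. By Mayer--Vietoris for closed sets we may assume that $Z$ lies in the interior of one such affinoid $A$.

Let $\bar A$ be the analytic spectrum of $(\cO(A),\cO_E)_\square$. We have open immersions $j:A\to X$ and $\bar\jmath:A\to\bar A$. By partial properness $j$ extends to an injection $\bar A\to X$, so the preimage of $Z$ in $A$ is closed in both $X$ and $\bar A$. For $B'=j^*B$ it follows that $j_!B'=B=j_*B'$ and $\bar\jmath_!B'=\bar\jmath_*B'$. Thus it is enough that forgetting supports be invertible for the two maps
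\[
[\bar A/K^{\la}]\times S\to BK\times S\to S.
\]
The first is of class $\mathsf P$. For the second, forgetting supports is the map \eqref{eq:theta} for the trivial representation of $K$, which is prim by \cite[Cor.~4.11]{LSW}.
\end{proof}

\section{Equivariant coherent sheaves}\label{s:duality}

In this section we prove the duality theorem for arbitrary actions, and we deduce the results on finiteness and on proper actions.

\subsection{Two complexes attached to a gauge}\label{ss:gauge}

\begin{definition}
A \emph{gauge} consists of an acyclic semi-simplicial $G$-set $N$ with compact open stabilizers, and of proper continuous functions $h_\sigma:|X|\to[0,\infty)$ indexed by the simplices of $N$, such that:
\begin{enumerate}
\item $h_{g\sigma}(gx)=h_\sigma(x)$, and $h_\tau\le h_\sigma$ if $\tau$ is a face of $\sigma$;
\item for each $c$, the set $\{h_\sigma\le c\}$ is empty for all but finitely many orbits of simplices.
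\end{enumerate}
For $x\in|X|$ let $N_x(c)\subset N$ be the subcomplex $\{\sigma:h_\sigma(x)<c\}$.
\end{definition}

Given a gauge and $c>0$, consider the equivariant sheaves
\[
\cP_n(c)=\bigoplus_{\sigma\in N_n}\Q_{\{h_\sigma<c\}},\qquad\cQ^n(c)=\bigoplus_{\sigma\in N_n}\Q_{\{h_\sigma\le c\}}.
\]
Extension by zero makes $\cP_\bullet(c)$ semi-simplicial. Restriction makes $\cQ^\bullet(c)$ semi-cosimplicial, since by (2) a simplex is a face of only finitely many $\sigma$ with $\{h_\sigma\le c\}\ne\emptyset$. Both vanish for large $n$. We define
\[
\cP(c)=\colim_{[n]}\cP_n(c),\qquad\cQ(c)=\lim_{[n]}\cQ^n(c)
\]
in $D_G^+(|X|)$. As $c$ grows they form a direct and an inverse system respectively. There are compatible augmentations $\cP(c)\to\Q$, and the stalk $\cP(c)_x$ is the chain complex of $N_x(c)$. In $D(\fX)$ we have
\begin{equation}\label{eq:colim}
\colim_{c\to\infty}\cP(c)\xrightarrow{\sim}\cO,
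\end{equation}
because the pullback of the left side to $X$ is the chain complex of $N$ tensored with $\cO$.

\begin{example}\label{ex:gauge}
Fix a compact open subgroup $K$ and a $K$-invariant proper continuous function $\rho:|X|\to[0,\infty)$.
\begin{enumerate}
\item Gauges always exist. Choose an injection $\ell:K\backslash G/K\to\mathbb N$. Let $N$ be the set of strict chains of nonempty finite subsets of $G/K$. If $I$ is the largest member of $\sigma$, put
\[
h_\sigma(x)=\max\{\rho(g^{-1}x),\ \ell(g^{-1}g'):\ gK,g'K\in I\}.
\]
\item If the action on $|X|$ is proper, we may omit $\ell$. Each stalk of $\cP(c)$ or $\cQ(c)$ is then zero, or the chain or cochain complex of a subdivided finite simplex. Hence $\cP(c)\simeq\Q_{U(c)}$ and $\cQ(c)\simeq\Q_{Z(c)}$, for the open set $U(c)=G\cdot\{\rho<c\}$ and the closed set $Z(c)=G\cdot\{\rho\le c\}$.
\item If $G$ is reductive, there is a gauge with $N$ finite-dimensional. The extended building is the product of the reduced building with a vector space, on which $G$ acts through a lattice. Its \emph{cells} are the products of closed facets with closed faces of a cubulation by this lattice. Let $N$ be the set of strict chains of cells. Choose proper functions for the vertices of $N$ equivariantly, and let $h_\sigma$ be their maximum over the vertices of $\sigma$.
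\end{enumerate}
\end{example}

The next proposition takes the place of the comparison of two \v Cech resolutions in \cite[\S3.3]{LSW}.

\begin{proposition}\label{prop:key}
Fix a gauge and $c>0$.
\begin{enumerate}
\item For every $B\in D(\fX\times S)$, the map $\colim_{c'\downarrow c}\theta_{\cP(c'),B}$ is an isomorphism.
\item There are isomorphisms $\colim_{c'\downarrow c}\Psi(\cP(c'))\simeq\cQ(c)$, compatible with change of $c$.
\end{enumerate}
Consequently, naturally in $B$ and $c$,
\begin{equation}\label{eq:key}
\colim_{c'\downarrow c}q_{S*}\uHom(\cP(c'),B)\simeq q_{S!}(\cQ(c)\otimes B).
\end{equation}
\end{proposition}
\begin{proof}
We first treat the orbit of one simplex $\sigma$. Let $K$ be its stabilizer, let $b:[X/K^{\la}]\to\fX$ be the covering, and put $\pi=qb$. Put $Z=\{h_\sigma\le c\}$, $U_k=\{h_\sigma<c+1/k\}$ and $Z_k=\{h_\sigma\le c+1/k\}$. The orbit contributes $b_!\cO_{U_k}$ to $\cP_n(c+1/k)$ and $b_!\cO_Z$ to $\cQ^n(c)$. On the square of $[X/K^{\la}]$, restriction to the diagonal gives
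\[
\cO_{U_k}\boxtimes\cO_{Z_k}\to\Delta_!(\cO_{U_k}\otimes\cO_{Z_k})=\Delta_!\cO_{U_k}\to\Delta_!\cO.
\]
Applying $(b\times b)_!$ and the counit $b_!\cO\to\cO$, we get a pairing of $b_!\cO_{U_k}$ with $b_!\cO_{Z_k}$. The map $e_{k,B}$ which it induces is, by construction, forgetting supports followed by restriction:
\begin{align*}
q_{S!}(b_!\cO_{Z_k}\otimes B)=\pi_{S!}(\cO_{Z_k}\otimes b^*B)&\longrightarrow\pi_{S*}(\cO_{Z_k}\otimes b^*B)\\
&\longrightarrow\pi_{S*}\uHom(\cO_{U_k},b^*B)=q_{S*}\uHom(b_!\cO_{U_k},B).
\end{align*}
The first arrow is invertible by Lemma~\ref{lem:support}. The second is an isomorphism of ind-objects in $k$, because $Z_{k+1}\subset U_k\subset Z_k$. Since $\colim_k\cO_{Z_k}=\cO_Z$ and $\pi_{S!}$ preserves colimits, we obtain
\begin{equation}\label{eq:orbit}
\colim_kq_{S*}\uHom(b_!\cO_{U_k},B)\xrightarrow{\sim}\pi_{S*}(\cO_Z\otimes b^*B)\xleftarrow{\sim}q_{S!}(b_!\cO_Z\otimes B).
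\end{equation}
For $S=\fX$ and $B=\Delta_!\cO$, the map $e_{k,B}$ is the map $e_k:b_!\cO_{Z_k}\to\Psi(b_!\cO_{U_k})$ which classifies the pairing. For general $B$ we therefore have
\[
e_{k,B}=\theta_{b_!\cO_{U_k},B}\circ q_{S!}(e_k\otimes B).
\]
Both $e_{k,B}$ and $e_k$ are isomorphisms of ind-objects, so $\colim_k\theta_{b_!\cO_{U_k},B}$ is invertible. For $c'\le c+1$ only finitely many orbits contribute to $\cP(c')$, and (1) follows.

For (2), apply \eqref{eq:orbit} to $B=\Delta_!\cO$ and sum over the orbits. This gives isomorphisms
\[
\colim_{c'\downarrow c}\Psi(\cP_n(c'))\simeq\cQ^n(c).
\]
A face map or a change of $c$ is described, orbit by orbit, by inclusions $K'\subset K$ and $Z'\subset Z$. Let $d$ be the finite covering attached to $K'\subset K$. On each term of \eqref{eq:orbit} the induced map is the unit $\mathrm{id}\to d_*d^*=d_!d^*$ followed by restriction to the smaller set. Forgetting supports is compatible with the composition $\pi d$, so our isomorphisms commute with these maps in the homotopy category. By Lemma~\ref{lem:discrete} all the objects concerned lie in a full subcategory with discrete mapping spaces. Hence we have an isomorphism of diagrams indexed by $n$ and $c$. Totalization in $n$ is a finite limit here, so it commutes with the colimit, and (2) follows.
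\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{thm:main}
For every gauge and every equivariant coherent complex $\cF$, there is a natural isomorphism of complexes of solid $\cD^{\la}(G,E)$-modules
\[
\BZ(R\Gamma_c(X,\cF))\simeq R\varprojlim_{c\to\infty}R\Gamma_c(X,\GS(\cF)\otimes\cQ(c)).
\]
\end{theorem}
\begin{proof}
Put $V(c)=f_!(\cP(c)\otimes\cF)$ and $W(c)=f_!(\cQ(c)\otimes\GS(\cF))$. By \eqref{eq:suave}, \eqref{eq:key} and the projection formula, for $M\in D(BG\times S)$ we have
\begin{equation}\label{eq:VW}
\colim_{c'\downarrow c}s_{S*}\uHom(V(c'),M)\simeq s_{S!}(W(c)\otimes M).
\end{equation}
Taking $S=BG$ and the identity kernel $M=\Delta_!\cO$, we find $\colim_{c'\downarrow c}\BZ(V(c'))^{R\la}\simeq W(c)$.

We claim that $(-)^{R\la}$ may be omitted. By \eqref{eq:VW} for $S=*$, the functor $M\mapsto\colim_{c'\downarrow c}\Hom(V(c'),M)$ preserves filtered colimits. Given $c'>c$, write $V(c')$ as a filtered colimit of compact objects. Then $V(c'')\to V(c')$ factors through one of them for some $c''\in(c,c')$. The Bernstein--Zelevinsky dual of a compact object is locally analytic. So $\BZ(V(c'))^{R\la}\to\BZ(V(c'))$ is an isomorphism of ind-objects as $c'\downarrow c$, and the claim follows.

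Thus $W(c)\simeq\colim_{c'\downarrow c}\BZ(V(c'))$, compatibly in $c$. The maps $\BZ(V(c+1))\to W(c)\to\BZ(V(c))$ show that the two inverse systems have the same limit. By \eqref{eq:colim} we have $\colim_cV(c)=f_!\cF$, so this limit is $\BZ(f_!\cF)$.
\end{proof}

\subsection{Finiteness}

\begin{theorem}\label{thm:prim}
Fix a gauge. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] the stack $\fX$ is prim;
\item[(b)] the object $\cO\in D(\fX)$ is compact;
\item[(c)] for some $c$, the map $\cP(c)\to\cO$ has a section in $D(\fX)$.
\end{enumerate}
If $N$ is finite-dimensional, they are also equivalent to:
\begin{enumerate}
\item[(d)] for each $c$ there is $c'>c$ such that $\widetilde H_*(N_x(c))\to\widetilde H_*(N_x(c'))$ is zero, in all degrees $\ge-1$, for all $x\in|X|$.
\end{enumerate}
Under these conditions $R\Gamma_c(X,\cF)$ is prim for every equivariant coherent complex $\cF$, and
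\[
\BZ(R\Gamma_c(X,\cF))\simeq R\Gamma_c(X,\GS(\cF)\otimes\Psi(\cO)).
\]
If $N_x(c)$ is acyclic for all $x$ and all $c>c_0$, then $\fX$ is prim and $\Psi(\cO)\simeq\cQ(c)$ for all $c>c_0$.
\end{theorem}
\begin{proof}
Under (a) the functor $q_*\simeq q_!(\Psi(\cO)\otimes-)$ preserves colimits, which gives (b). Condition (b) implies (c) by \eqref{eq:colim}. Assume (c), and let $T(P)$ be the cone of $\theta_{P,\cO}$. The identity of $T(\cO)$ factors as
\[
T(\cO)\to\colim_{c'\downarrow c}T(\cP(c'))\to T(\cP(c))\to T(\cO).
\]
The second term vanishes by Proposition~\ref{prop:key}(1). So $T(\cO)=0$, which is (a).

Let $\cR(c)=\fib(\cP(c)\to\Q)$. Its stalk at $x$ computes the reduced homology of $N_x(c)$. Assume (b). By \eqref{eq:key} the functor $B\mapsto\colim_{c'\downarrow c}\Hom(\cR(c'),B)$ on $D(\fX)$ preserves filtered colimits. By \eqref{eq:colim} we have $\colim_{a\to\infty}\cR(a)=0$. Hence the transition map $\cR(c')\to\cR(a)$ is zero in $D(\fX)$ for some $c<c'<a$, and so is $\cR(c)\to\cR(a)$. Pulling back to the fields $\cH(x)$ gives (d).

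Conversely, assume (d) with $N$ of dimension $m$. The complexes $\cR(c)$ lie in degrees $[-m,1]$. A composite of $m+2$ maps between such complexes, each zero on cohomology sheaves, is zero in $D^+_G(|X|)$. So $\cR(1)\to\cR(c)$ is zero for large $c$. The connecting map $\Q\to\cR(c)[1]$ factors through $\cR(1)[1]$, so it vanishes, and (c) holds.

Now assume (a). In the $2$-category of kernels over $*$, the object $\cO$ is a morphism $*\to\fX$ with right adjoint $\Psi(\cO)$. By Lemma~\ref{lem:suave}, $\cF$ is a morphism $\fX\to BG$ with right adjoint $\GS(\cF)$. This holds first over $BG$, and then over $*$ by the functoriality of kernels \cite[\S4.2]{HM}. The composite $f_!\cF:*\to BG$ therefore has right adjoint $f_!(\GS(\cF)\otimes\Psi(\cO))$. This says that $f_!\cF$ is prim with the stated dual.

In the last case $\cP(c)\simeq\Q$ for all $c>c_0$. So (c) holds, and Proposition~\ref{prop:key}(2) identifies $\Psi(\cO)$.
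\end{proof}

The finiteness theorem \cite[Thm.~1.4]{LSW} is stated for representations of compact presentation. It extends to all prim objects, and so applies here.

\begin{corollary}\label{cor:Ext}
Let $V\in D(BG)$ be prim, for example $V=R\Gamma_c(X,\cF)$ with $\fX$ prim. For every admissible locally analytic representation $\Pi$, the complex $R\uHom_{\cD^{\la}(G,E)}(V,\Pi)$ is perfect over $E$.
\end{corollary}
\begin{proof}
By \cite[Rem.~5.22]{LSW} this complex is a shift of $V'\otimes_{\cD^{\la}(G,E)}\Pi$, where the prim object $V'$ is a character twist of $\BZ(V)$. Fix a compact open subgroup $K$, with $h$-analytic distribution algebras $\cD^h$. By admissibility $\Pi_h=\cD^h\otimes_{\cD^{\la}(K,E)}\Pi$ is a perfect $\cD^h$-module \cite[\S4.2]{RJRC}. So for a $\cD^h$-module $W$, the complex
\[
\cInd_K^GW\otimes_{\cD^{\la}(G,E)}\Pi\simeq W\otimes_{\cD^h}\Pi_h
\]
lies in the thick subcategory of $D(E_\square)$ generated by $W$.

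Being compact, $V'$ lies in the thick subcategory generated by the $\cInd_K^GW$ with $W$ a Smith space, and each such $W$ is a $\cD^h$-module for some $h$ \cite[Lem.~4.8, 4.9]{LSW}. Hence our complex is compact. Being the dual of a compact object, $V'$ also lies in the thick subcategory generated by the $\cInd_K^GW^\vee$ \cite[Prop.~3.2]{LSW}. The $W^\vee$ are Banach $\cD^h$-modules, so our complex is nuclear. A compact nuclear object of $D(E_\square)$ is perfect; see the proof of \cite[Cor.~4.11]{LSW}.
\end{proof}

\subsection{Proper actions and local Shimura varieties}

\begin{theorem}\label{thm:proper}
Suppose that $G$ acts properly on $|X|$.
\begin{enumerate}
\item For every equivariant coherent complex $\cF$,
\[
\BZ(R\Gamma_c(X,\cF))\simeq R\varprojlim_ZR\Gamma_c(X,\GS(\cF)\otimes\Q_Z),
\]
where $Z$ runs through the closed $G$-stable cocompact subsets. If $|X|/G$ is compact, then \eqref{eq:untwisted} holds and $R\Gamma_c(X,\cF)$ is prim.
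\item Let $G$ be reductive, and let $X$ be smooth and nonempty. Suppose that there is any isomorphism $\BZ(R\Gamma_c(X,\omega_X))\simeq R\Gamma_c(X,\cO)$. Then $G\cdot X_0$ is cocompact for some connected component $X_0$ of $X$. In particular $|X|/G$ is compact if it is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Use the gauge of Example~\ref{ex:gauge}(2). The sets $Z(c)$ are cofinal among the $Z$, so (1) follows from Theorems~\ref{thm:main} and~\ref{thm:prim}.

For (2), first apply Theorem~\ref{thm:prim} to a point, with $N$ as in Example~\ref{ex:gauge}(3) and all $h_\sigma=0$. It shows that the trivial representation $E$ is prim. So $\Sigma=\BZ(E)$ is prim with dual $E$, and $\Hom(\Sigma,M)=\Hom(E,s_!M)$ for $M\in D(BG)$. Let $V=f_!\omega_X$. Maps $\Sigma\to\BZ(V)$ and maps $V\to\BZ(\Sigma)$ both correspond to pairings $V\boxtimes\Sigma\to\Delta_!\cO$. The hypothesis therefore gives
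\begin{equation}\label{eq:nonzero}
\Hom(E,q_!\cO)=\Hom(\Sigma,f_!\cO)\simeq\Hom(V,E)=\Hom(\omega_X,\omega_X)\neq0.
\end{equation}

On the other hand $q_!\cO=\colim_cq_!\cO_{U(c)}$. For $c'>c$ the object $\cO_{U(c)}$ is supported on the closed subset $Z(c)$ of $U(c')$. Hence $\uHom(\cO_{U(c')},\cO_{U(c)})=\cO_{U(c)}$, and \eqref{eq:key} reads $q_*\cO_{U(c)}\simeq q_!\cO_{U(c)}$. By \eqref{eq:nonzero} there is a nonzero map $\cO\to\cO_{U(c)}$ for some $c$. Its composite with $\cO_{U(c)}\to\cO$ is nonzero, by Lemma~\ref{lem:discrete} applied to the complement of $U(c)$.

We obtain a nonzero invariant function on $X$ which vanishes at all points outside $U(c)$. Choose a connected component $X_0$ on which it is nonzero. As $X_0$ is smooth and connected, it cannot meet the open set $|X|\setminus Z(c)$. So $G\cdot X_0$ is a closed subset of $Z(c)$, and it is cocompact.
\end{proof}

Let $(\bH,b,\mu)$ be a local Shimura datum with $b$ basic, and put $G=J_b(\Q_p)$. We choose $b$ decent. The smooth partially proper spaces $\cM_{K'}$, for $K'\subset\bH(\Q_p)$ compact open, and the continuous action of $G$ on them are then defined over a finite extension $E$ of the reflex field. We use the following facts from \cite[Lectures~23--24]{SW}. The infinite level space $\cM_\infty$ is a $K'$-torsor over $\cM_{K'}$. The Hodge--Tate period map makes it a $G$-torsor over the basic Newton stratum $\Fl^b$ of a flag variety $\Fl$. This stratum is open and partially proper, and the nonempty Newton strata are indexed by the Kottwitz set $B(\bH,\mu)$ of the datum.

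\begin{corollary}\label{cor:Shimura}
The formula of Theorem~\ref{thm:proper}(1) holds for $X=\cM_{K'}$. If $B(\bH,\mu)=\{[b]\}$, then \eqref{eq:untwisted} holds for all $\cF$. Otherwise its two sides are not isomorphic for $\cF=\omega_X$.
\end{corollary}
\begin{proof}
Since $\Fl^b$ is separated, $G\times\cM_\infty\to\cM_\infty\times\cM_\infty$ is a closed immersion. So for a quasi-compact open $W\subset\cM_{K'}$, the set $\{g:gW\cap W\ne\emptyset\}$ is compact. Thus the action is proper.

If $B(\bH,\mu)=\{[b]\}$, then $\Fl^b=\Fl$ is quasi-compact. The period map is open, so some quasi-compact open of $\cM_\infty$ surjects onto $\Fl$. Hence the action on $\cM_{K'}$ is cocompact.

Conversely, suppose that the two sides are isomorphic for $\omega_X$. By Theorem~\ref{thm:proper}(2), $\cM_{K'}$ has a nonempty cocompact $G$-stable subspace which is open and closed. Its preimage in $\cM_\infty$ descends to a nonempty quasi-compact open and closed subspace of $\Fl^b$. This subspace is quasi-compact and partially proper, so it is closed in $\Fl$. As $\Fl$ is connected, $\Fl^b=\Fl$.
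\end{proof}

\section{Application to period domains}\label{s:period}

In this section we construct a gauge on a semistable locus and identify $\cQ(c)$ with the Steinberg sheaf. Let $\bG$, $Y$, $\cL$ and $X$ be as in the introduction. Replacing $\cL$ by a power, we assume that $Y\subset\bP(V)$ for a representation $V$ of $\bG_E$, and that $\cL=\cO(1)$.

This setting contains all period domains. Let $(\bH,b,\mu)$ be a period datum with $b$ decent and with nonempty weakly admissible locus. By Totaro's theorem \cite{Tot}, \cite[Thm.~9.7.3, \S9.8]{DOR}, that locus is the semistable locus of a flag variety over a finite extension $E$ of $\Q_p$, for $\bG=J_b$ and a suitable $\cL$. Groups over finite extensions of $\Q_p$ are included by restriction of scalars.

\subsection{A convex function on the building}
The extended building $\cB$ is a locally compact $\mathrm{CAT}(0)$ space, on which $G$ acts properly and cocompactly. Apply Landvogt's functoriality theorem \cite{Lan} to the embedding $\bG\to\bG\times\mathrm{Res}_{E/\Q_p}\mathrm{GL}(V)$. It gives norms $\|\cdot\|_v$ on $V$, for $v\in\cB$, with $\|gy\|_{gv}=\|y\|_v$ and the following property. If $v$ lies in the apartment of a maximal split torus $\mathbb S$, and $y=\sum y_\chi$ is the weight decomposition under $\mathbb S$, then
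\begin{equation}\label{eq:norm}
\|y\|_{v+\lambda}=\max_\chi p^{-\langle\chi,\lambda\rangle}\|y_\chi\|_v\qquad(\lambda\in X_*(\mathbb S)_\R).
\end{equation}
For $x\in|Y^{\an}|$ we extend these norms to $V\otimes_E\cH(x)$, and choose a vector $\tilde x$ representing $x$. Recall that $\mu^{\cL}(x,\lambda)=\max\{-\langle\chi,\lambda\rangle:\tilde x_\chi\ne0\}$. Put
\[
h(x,v)=\log_p\|\tilde x\|_v-\inf_{w\in\cB}\log_p\|\tilde x\|_w\in[0,\infty].
\]

\begin{lemma}\label{lem:h}
The set $|X|$ is open in $|Y^{\an}|$. On $|X|\times\cB$ the function $h$ is finite, continuous and $G$-invariant, and it has the following properties.
\begin{enumerate}
\item Each $h(x,\cdot)$ is convex with infimum $0$, and Lipschitz with a constant independent of $x$.
\item Each $h(\cdot,v)$ is proper on $|X|$.
\item One has $(x,\xi)\in\cT$ if and only if $h(x,\cdot)$ is bounded on one ray with endpoint $\xi$. It is then non-increasing on every such ray.
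\end{enumerate}
\end{lemma}
\begin{proof}
Any two points of $\cB$ lie in an apartment. So by \eqref{eq:norm} the function $v\mapsto\log_p\|\tilde x\|_v$ is convex and uniformly Lipschitz, and its slope at infinity along $\lambda$ is $\mu^{\cL}(x,\lambda)$.

Fix a point $o$ in the apartment $A$ of a torus $\mathbb S$. The functions $r_\chi(x)=\|\tilde x_\chi\|_o/\|\tilde x\|_o$, indexed by the weights of $V$, are continuous on $|Y^{\an}|$. Linear programming duality gives
\[
\phi(x):=\inf_{v\in A}\frac{\|\tilde x\|_v}{\|\tilde x\|_o}=\max_\alpha\prod_\chi r_\chi(x)^{\alpha_\chi},
\]
where $\alpha$ runs through the vertices of the polytope $\{\alpha_\chi\ge0,\ \sum\alpha_\chi=1,\ \sum\alpha_\chi\chi=0\}$. Here $0^0=1$ and $\max\emptyset=0$. Thus $\phi$ is continuous. It is positive at $x$ exactly when $0$ is in the convex hull of the weights of $\tilde x$, that is, when $\mu^{\cL}(x,\cdot)\ge0$ on $X_*(\mathbb S)$.

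The stabilizer $K$ of $o$ is compact, and $\cB=K\cdot A$. Therefore
\[
p^{-h(x,o)}=\min_{k\in K}\phi(k^{-1}x),
\]
and this is a continuous function on the compact space $|Y^{\an}|$. It is positive on the $G$-stable set $|X|$. It is zero elsewhere, since there some slope at infinity is negative. So $|X|$ is open, and $h(\cdot,o)$ is finite, continuous and proper on it. As $o$ is arbitrary, the Lipschitz bound gives joint continuity. Finally (3) follows from the formula for the slope and from convexity, because rays with the same endpoint stay at bounded distance.
\end{proof}

\subsection{The Steinberg sheaf}
A point $x\in|X|$ is \emph{stable} if $\mu^{\cL}(x,\lambda)>0$ for every nontrivial cocharacter $\lambda$ over $\Q_p$. The zero set of $\mu^{\cL}(x,\cdot)$ in $X_*(\mathbb S)_\R$ is a rational polyhedral cone. So $x$ is stable if and only if the fibre $\cT_x$ is empty.

\begin{theorem}\label{thm:period}
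The stack $[X/G^{\la}]$ is prim, and $\Psi(\cO)\simeq\St_X$. Hence for every equivariant coherent complex $\cF$ the representation $R\Gamma_c(X,\cF)$ is prim, and
\[
\BZ(R\Gamma_c(X,\cF))\simeq R\Gamma_c(X,\GS(\cF)\otimes\St_X).
\]
Moreover, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] the resulting map $\BZ(R\Gamma_c(X,\cF))\to R\Gamma_c(X,\GS(\cF))$ is invertible for all $\cF$;
\item[(b)] every point of $|X|$ is stable;
\item[(c)] $G$ acts properly on $|X|$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the gauge.} Let $N$ be the set of strict chains of cells of $\cB$, as in Example~\ref{ex:gauge}(3). Let $F_\sigma$ be the smallest cell of the chain $\sigma$, and put
\[
h_\sigma(x)=\min_{v\in F_\sigma}h(x,v).
\]
By Lemma~\ref{lem:h} this is a gauge. On $\cB$ there is a finite equivariant resolution
\begin{equation}\label{eq:cells}
0\to\Q_\cB\to\bigoplus_{\sigma\in N_0}\Q_{F_\sigma}\to\bigoplus_{\sigma\in N_1}\Q_{F_\sigma}\to\cdots.
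\end{equation}
Indeed, its stalk at $v$ is the augmented cochain complex of the finite poset of cells containing $v$, and this poset has a least element.

Fix $x$ and $c>0$, and restrict \eqref{eq:cells} to the nonempty convex set $C=\{v:h(x,v)<c\}$. The sums are locally finite. Each $C\cap F_\sigma$ is convex, and it is nonempty exactly when $\sigma\in N_x(c)$. Taking cohomology, we find that the cochain complex of $N_x(c)$ computes $R\Gamma(C,\Q)=\Q$. So $N_x(c)$ is acyclic. By Theorem~\ref{thm:prim} the stack is prim, with $\Psi(\cO)\simeq\cQ(1)$.

\emph{Step 2: a sublevel set.} Let $M=\{(x,v):h(x,v)\le1\}\subset|X|\times\cB$, with projection $m:M\to|X|$. The map $M\cap(|X|\times F_\sigma)\to\{h_\sigma\le1\}$ is proper, with nonempty convex fibres. So it pushes the constant sheaf forward to the constant sheaf. Pulling \eqref{eq:cells} back to $M$ and applying $m_!$, we obtain
\begin{equation}\label{eq:M}
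m_!\Q_M\simeq\cQ(1)\quad\text{in }D_G^+(|X|).
\end{equation}

\emph{Step 3: the boundary.} Let $\bar\cB=\cB\sqcup\partial\cB$ be the visual compactification. Fix $o\in\cB$. For $v\in\bar\cB$ let $\gamma_v:[0,\infty]\to\bar\cB$ be the unit speed geodesic from $o$ to $v$, stopped when it reaches $v$. The map $(v,u)\mapsto\gamma_v(u)$ is continuous \cite[II.8]{BH}.

We claim that $\bar M=M\sqcup\cT$ is closed in $|X|\times\bar\cB$. By convexity and Lemma~\ref{lem:h}(3), every $(x,v)\in\bar M$ satisfies
\[
h(x,\gamma_v(u))\le\max(1,h(x,o))\qquad(0\le u<\infty).
\]
This is a closed condition on $(x,v)$, and for $v\in\partial\cB$ it implies $(x,v)\in\cT$. As $M$ is closed in $|X|\times\cB$, the claim follows. In particular $\bar m:\bar M\to|X|$ and $t$ are proper.

Given $x$, choose $o$ in the fibre $M_x$. By the same inequality the geodesics $\gamma_v$ contract the compact space $\bar M_x$ to $o$ within itself. Proper base change gives $\bar m_*\Q=\Q$. The triangle of the open subset $M\subset\bar M$ is therefore $m_!\Q_M\to\Q\to t_*\Q_{\cT}$. With \eqref{eq:St} and \eqref{eq:M} this gives $\cQ(1)\simeq\St_X$, and the duality follows from Theorem~\ref{thm:prim}.

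\emph{Step 4: the equivalences.} Condition (b) says that $\cT=\emptyset$, so it implies (a). Assume (a), let $\iota:X\to\bP(V)^{\an}$ be the inclusion, and put $B=\iota_!(t_*\Q_\cT\otimes\cO)$. Taking $\cF=\omega_X\otimes\cL^i$ shows that $R\Gamma_c(\bP(V)^{\an},B(-i))=0$ for all $i$. Beilinson's resolution of the diagonal by the bundles $\cO(-i)\boxtimes\Omega^i(i)$ exhibits $B$ as a finite extension of the objects $R\Gamma_c(\bP(V)^{\an},B(-i))\otimes\Omega^i(i)[i]$. So $B=0$. The functor $\iota_!$ is conservative, since $\iota$ is an open immersion followed by a closed immersion. Pulling back to $\cH(x)$ gives $H^0(\cT_x,\Q)=0$, which is (b).

Under (b) the map $M=\bar M\to|X|$ is proper and surjective. The group $G$ acts properly on $M\subset|X|\times\cB$, hence on $|X|$. Conversely, assume (c). Each $v\in M_x$ is within a fixed distance of some point $go$, and then $h(g^{-1}x,o)$ is bounded independently of $v$. By Lemma~\ref{lem:h}(2) and properness, these $g$ lie in a compact set. So $M_x$ is bounded and $\cT_x$ is empty.
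\end{proof}

Two points of $\partial\cB$ are \emph{opposite} if they are the ends of a geodesic line.

\begin{proposition}\label{prop:stalk}
For $x\in|X|$ one has $H^i(\St_X)_x=\widetilde H^{i-1}(\cT_x,\Q)$. These groups all vanish if some point of $\cT_x$ has no opposite in $\cT_x$.
\end{proposition}
\begin{proof}
The first assertion is proper base change. By \eqref{eq:M} the groups also equal $H^i_c(M_x,\Q)$. Let $\xi\in\cT_x$ have no opposite in $\cT_x$, and let $\varphi(v,u)$ be the point at distance $u$ on the ray from $v$ to $\xi$. By Lemma~\ref{lem:h}(3) this defines a continuous map $\varphi:M_x\times[0,\infty)\to M_x$.

This map is proper. Otherwise there are $v_k\in M_x$ and $u_k\to\infty$ with $\varphi(v_k,u_k)$ bounded. A subsequence of the rays $u\mapsto\varphi(v_k,u_k+u)$, $u\ge-u_k$, then converges to a line in $M_x$ with one end $\xi$. Its other end is an opposite of $\xi$ in $\cT_x$, a contradiction. Since $\varphi(\cdot,0)$ is the identity, the identity of $H_c^*(M_x,\Q)$ factors through $H_c^*(M_x\times[0,\infty),\Q)=0$.
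\end{proof}

\subsection{Examples}

\begin{example}
Let $X$ be a period domain for $\bH=\mathrm{GL}_n$. A point $x$ is a weakly admissible filtered isocrystal $D_x$. The space $\cT_x$ consists of the nonzero $\R$-filtrations of $D_x$ by weakly admissible subobjects, up to scaling. Two opposite filtrations split each other. So if $D_x$ is not semisimple, the stalk of $\St_X$ at $x$ vanishes by Proposition~\ref{prop:stalk}. If $D_x$ is semisimple, then $\cT_x$ is the visual boundary of the extended building of the reductive group $\mathrm{Aut}(D_x)$. By \cite{BS} the stalk is then the Steinberg representation of that group, in degree equal to its split rank.

For $\bG=\mathrm{PGL}_n$ and the Grassmannian $Y=\mathrm{Gr}(d,n)$ with $0<d<n$, all semistable points are stable exactly when $\gcd(d,n)=1$. So \eqref{eq:untwisted} holds in all the coprime cases. The case $d=1$ is the Drinfeld space.
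\end{example}

\begin{example}\label{ex:Hilbert}
Let $L/\Q_p$ be quadratic, with embeddings $\tau_1,\tau_2:L\to E$. Take $\bG=\mathrm{Res}_{L/\Q_p}\mathrm{PGL}_2$, $Y=\bP^1\times\bP^1$ and $\cL=\cO(2,2)$. The period domain $X$ is the complement of the compact set $\Lambda=\{(\tau_1a,\tau_2a):a\in\bP^1(L)\}$. Let $Y_i\subset|Y^{\an}|$ be the set where the $i$-th coordinate lies in $\tau_i\bP^1(L)$. Then $\cT=(Y_1\setminus\Lambda)\sqcup(Y_2\setminus\Lambda)$.

Let $C$ be the space of locally $\Q_p$-analytic functions on $\bP^1(L)$, and let $C_i\subset C$ consist of the locally $\tau_i$-analytic ones. By \eqref{eq:germ} we have $R\Gamma(Y^{\an},\cO_\Lambda)=C$ and $R\Gamma(Y^{\an},\cO_{Y_i})=C_i$. Hence $R\Gamma_c(X,\cO)=(C/E)[-1]$, whereas Theorem~\ref{thm:period} gives
\[
\BZ(R\Gamma_c(X,\omega_X))\simeq[\,C/E\to C/C_1\oplus C/C_2\,]
\]
in degrees $1$ and $2$. The second cohomology group is $C/(C_1+C_2)\ne0$. So for $\cF=\omega_X$ there is no isomorphism \eqref{eq:untwisted} at all.
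\end{example}

\begin{remark}
For a general semistable locus with strictly semistable points, Theorem~\ref{thm:period} shows only that the natural comparison map is not always invertible. We have not excluded accidental isomorphisms in that generality, as we did for proper actions in Theorem~\ref{thm:proper}.
\end{remark}

\begin{remark}
Condition (c) of Theorem~\ref{thm:prim} forces every $N_x(c)$ to be nonempty, so a prim quotient stack comes from a cocompact action. For minuscule $\mu$, the admissible locus of a period domain is cocompact only when it equals the weakly admissible locus \cite{Shr,Mie26}. Together with Theorem~\ref{thm:period}, this shows that its quotient stack is prim if and only if the two loci coincide.
\end{remark}

\begin{thebibliography}{Mie26}
\bibitem[Aok]{Aok} K.~Aoki, \emph{The sheaves--spectrum adjunction}, arXiv:2302.04069.
\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.
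\bibitem[Bro]{Bro} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987).
\bibitem[BS]{BS} A.~Borel and J.-P.~Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).
\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Universality of span 2-categories and the construction of 6-functor formalisms}, preprint, 2025.
\bibitem[DOR]{DOR} J.-F.~Dat, S.~Orlik and M.~Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. 183, 2010.
\bibitem[Far]{Far} L.~Fargues, \emph{Dualit\'e de Poincar\'e et involution de Zelevinsky dans la cohomologie \'etale \'equivariante des espaces analytiques rigides}, preprint, 2006.
\bibitem[Ham]{Ham} L.~Hamann, \emph{Zelevinsky duality on basic local Shimura varieties}, arXiv:2109.01213.
\bibitem[HM]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.
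\bibitem[Kot]{Kot} R.~Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. 109 (1997).
\bibitem[Lan]{Lan} E.~Landvogt, \emph{Some functorial properties of the Bruhat--Tits building}, J. Reine Angew. Math. 518 (2000).
\bibitem[LSW]{LSW} Z.~Li, B.~Su and Z.~Wu, \emph{Bernstein--Zelevinsky duality for equivariant vector bundles on Drinfeld spaces}, arXiv:2611.23831.
\bibitem[Mie14]{Mie14} Y.~Mieda, \emph{Zelevinsky involution and $\ell$-adic cohomology of the Rapoport--Zink tower}, arXiv:1401.5135.
\bibitem[Mie26]{Mie26} Y.~Mieda, \emph{On Siegel domains in $p$-adic period spaces}, arXiv:2611.40359.
\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.
\bibitem[RJRC]{RJRC} J.~Rodrigues Jacinto and J.~E.~Rodr\'iguez Camargo, \emph{Solid locally analytic representations}, arXiv:2305.03162.
\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, 1996.
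\bibitem[Shr]{Shr} V.~Shram, \emph{Cocompactness in $p$-adic period domains}, arXiv:2611.40733.
\bibitem[StW]{StW} M.~Strauch and Z.~Wu, \emph{Bernstein--Zelevinsky duality for locally analytic principal series representations}, arXiv:2501.04850.
\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, 2020.
\bibitem[Tot]{Tot} B.~Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. 83 (1996).
\bibitem[Vos]{Vos} H.~Voskuil, \emph{Non-archimedean flag domains and semistability I}, arXiv:math/0011274.
\end{thebibliography}
\end{document}
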